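\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ja}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{Singular Minimal Discs in Smooth Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Minimal discs in Finsler manifolds are known to be H\"older continuous with a universal exponent. We show that they need not be Lipschitz. For each of the Busemann--Hausdorff and Holmes--Thompson areas we construct a smooth, strongly convex norm on a finite-dimensional vector space and a real analytic Jordan curve whose unique minimal disc behaves like $|z|^\lambda$, $\lambda<1$, at an interior point. The image of the disc is a calibrated Lipschitz graph, and none of its blow-ups at this point is a cone. This settles the Finsler case of a question of Lytchak and Wenger in the negative.
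\end{abstract}
\maketitle

\section{Introduction}
\subsection{A singular minimal disc}
The classical solutions of the Plateau problem in Euclidean space and in smooth Riemannian manifolds are smooth in the interior. Alexander Lytchak and Stefan Wenger solved the Plateau problem in proper metric spaces, see \cite{LW17a,LW17b}. Given an area functional $\A$ and a Jordan curve, their solutions minimize $\A$ among Sobolev discs spanning the curve and have least Reshetnyak energy among all minimizers. They are called \textit{$\A$-minimal discs}.

By means of his majorization theorem for hemispheres, Paul Creutz proved in \cite{Cre20} that bounded $\A$-minimal discs in complete Finsler manifolds are locally H\"older continuous with a universal exponent. Every exponent below $\frac{\pi}{8}$ works for the Busemann--Hausdorff area $\A^b$, and every exponent below $\frac1\pi$ for the Holmes--Thompson area $\A^{ht}$. His proof only needs the Finsler structure to be continuous, so one may hope for much more when it is smooth. In \cite[Section~11]{LW18} Lytchak and Wenger ask which conditions other than upper curvature bounds make minimal discs Lipschitz, and they single out Finsler manifolds as a natural case to study.

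We show that Lipschitz regularity fails already for constant Finsler structures. A \textit{Minkowski space} is a finite-dimensional normed space whose squared norm is $C^\infty$ with positive definite Hessian away from the origin. All norms are symmetric.

\begin{Thm}\label{thm:main}
Let $\A$ be $\A^b$ or $\A^{ht}$. There are a Minkowski space $(V,\|\cdot\|)$, a real analytic Jordan curve $\Gamma\subset V$ and $\lambda\in(0,1)$ such that the following holds. Up to conformal and anticonformal automorphisms of $D^2$, there is exactly one $\A$-minimal disc $u:D^2\to V$ spanning $\Gamma$. It is real analytic on $D^2\setminus\{0\}$, and for some $C>0$
\[
C^{-1}|z|^\lambda\le\|u(z)-u(0)\|\le C|z|^\lambda\qquad\text{for all }z\in D^2.
\]
In particular, $u$ is not Lipschitz on any neighborhood of $0$.
\end{Thm}

\subsection{Consequences and related work}
Let $\lambda(\A)$ be the supremum of those $\lambda\le1$ for which all bounded $\A$-minimal discs in all complete, smooth, strongly convex Finsler manifolds are locally $\lambda$-H\"older in the interior. Together with \cite[Section~5]{Cre20}, Theorem~\ref{thm:main} gives the following.

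\begin{Cor}\label{cor:exponent}
One has $\frac\pi8\le\lambda(\A^b)<1$ and $\frac1\pi\le\lambda(\A^{ht})<1$.
\end{Cor}

The image of our disc is singular as well, so no change of parametrization removes the singularity. A constant $2$-form $\omega$ on $V$ \textit{calibrates} an oriented surface if $\omega$ is at most the area element on every oriented plane, with equality on almost all tangent planes of the surface. By Stokes' theorem, compact pieces of the surface then have least area among oriented Lipschitz surfaces of any topological type with the same boundary.

\begin{Thm}\label{thm:graph}
In Theorem~\ref{thm:main} one may take $\Gamma=U(S^1)$ and $u(D^2)=U(D^2)$, where $U:\R^2\to V$ parametrizes an entire Lipschitz graph that is calibrated by a constant $2$-form. No blow-up of this graph at $U(0)$ is a cone.
\end{Thm}

The Finsler Plateau problem was treated by Patrick Overath, Sven Pistre and Heiko von der Mosel through the theory of Cartan functionals, see \cite{OvdM14,PvdM17}. For Finsler structures on $\R^3$ that are sufficiently close to the Euclidean one, \cite[Theorem~1.4]{OvdM14} gives $C^{1,\alpha}$ regularity. The Busemann area of a two-dimensional surface is a convex integrand in every codimension by a theorem of Dmitri Burago and Sergei Ivanov, \cite{BI12}. So our example is not caused by a lack of convexity.

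The closest counterexample known to us is due to Andr\'e Guerra and Riccardo Tione, \cite{GT26}. They construct a Lipschitz map $\R^2\to\R^6$ which is not $C^1$ and minimizes a smooth strongly polyconvex functional. By \cite{Phi02} such a map cannot be one-homogeneous, and ours is not either. As in the earlier examples of \cite{Nec77,SY02}, the integrand in \cite{GT26} is at one's disposal. We also start from the surface, but we can only choose the norm. The integrand is then a prescribed average of this norm over each plane.

Our dimension is large and our $\lambda$ is close to $1$. We do not determine $\lambda(\A)$ or the least dimension in which singularities occur.

\subsection{The proof}
We embed $\R^2$ into a space $V$ by all functions $r e^{i(j\log r+l\theta)}$ with $|j|,|l|\le n$. The plane carries a Finsler metric $F$ which is an $\eps$-perturbation of the Euclidean one. Let $\|\cdot\|_0$ be the largest norm on $V$ for which the embedding does not increase lengths. The main step, Proposition~\ref{pro:main}, calibrates the surface for $\|\cdot\|_0$ so strictly that the norm can be smoothed afterwards.

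The norm $\|\cdot\|_0$ is a transportation norm, like the Wasserstein distance used in \cite{Cre20}. A competing plane is therefore an average of tangent directions of the surface, and averaging has two effects of order $\eps^2$. It creates shortcuts, which lower the area. It also mixes different norms, which raises the area. For a suitable perturbation concentrated near the radial direction, the second effect wins. For $\A^b$ this comes down to $3>\frac94$, where $3$ is a coefficient in the second variation of the Busemann Jacobian and $\frac94$ is a sharp Hardy constant. This handles averages over short distances. Averages over long distances are handled by a correction of order $\eps$ to the calibration, whose cost at short distances is only of order $\eps^2$.

\subsection{Outline of the paper}
In \ref{sec:jac} and \ref{sec:surface} we fix notation and state Proposition~\ref{pro:main}. In \ref{sec:smooth} we use it to construct the Minkowski norm. Section~\ref{sec:cal} contains the proof of Proposition~\ref{pro:main}, with a technical lemma postponed to \ref{sec:tech}. In section~\ref{sec:disc} we identify the minimal disc and prove Theorems~\ref{thm:main} and~\ref{thm:graph}.

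\section{Jacobians, self-similar functions \& smoothing}
\subsection{Jacobians}\label{sec:jac}
Set $e_\alpha:=(\cos\alpha,\sin\alpha)$ and $e_\alpha^\perp:=e_{\alpha+\pi/2}$. We write $\av$ or $\av_\alpha$ for the mean over $S^1=\R/2\pi\Z$. A norm $N$ on $\R^2$ is identified with the function $N(\alpha):=N(e_\alpha)$. Its Busemann and Holmes--Thompson Jacobians are
\[
\Ja^b(N)=\big(\av N^{-2}\big)^{-1},\qquad \Ja^{ht}(N)=M(N,N),
\]
where $M(N,\tilde N):=\av(N\tilde N-N'\tilde N')$. The number $\pi M(N,\tilde N)$ is the mixed area of the dual unit balls, so $M$ is monotone in each norm. Both Jacobians vanish on degenerate seminorms. The area of a Sobolev map $u$ into a normed space is $\int\Ja(\|Du(\cdot)\|)$.

From now on $\Ja$ is one of these two Jacobians. For a Minkowski norm $F_1$ on $\R^2$ set $J:=\Ja(F_1)$ and
\begin{equation}\label{eq:rho}
L(N):=\av\big(\rho\,(N-F_1)\big),\qquad
\rho:=\begin{cases}2J^2F_1^{-3}&\text{if }\Ja=\Ja^b,\\ 2(F_1+F_1'')&\text{if }\Ja=\Ja^{ht}.\end{cases}
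\end{equation}
This is the first variation of $\Ja$ at $F_1$. For norms with values in $[\frac12,2]$ we have
\begin{equation}\label{eq:taylor}
\begin{aligned}
\Ja^b(N)&=J+L(N)+O\big(\av(N-F_1)^2\big),\\
\Ja^{ht}(N)&=J+L(N)+M(N-F_1,N-F_1).
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:jac}
There are $c,C>0$, depending on $F_1$, such that for norms $N,\tilde N$ with values in $[\frac12,2]$ the following holds.
\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
\item\label{jac1} $\Ja(N)\le J+L(N)+C\|N-F_1\|_\infty^2$.
\item\label{jac2} If $N\ge\tilde N$ and $\tilde N$ is sufficiently $C^2$-close to $F_1$, then
\[
\Ja(N)\ge J+L(\tilde N)+c\av(N-\tilde N)-C\|\tilde N-F_1\|_{C^2}^2.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
The first claim follows from \eqref{eq:taylor}. So does the second, once we know that $\Ja(N)\ge\Ja(\tilde N)+c\av(N-\tilde N)$. For $\Ja^b$ this follows by differentiating along the segment from $\tilde N$ to $N$. For $\Ja^{ht}$ use
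\[
M(N,N)\ge M(N,\tilde N)=M(\tilde N,\tilde N)+\av\big((N-\tilde N)(\tilde N+\tilde N'')\big).\qedhere
\]
\end{proof}

\subsection{The surface}\label{sec:surface}
Identify $\R^2$ with $\C$ and write $y=re^{i\theta}$, $r=e^s$. Let $T:=\C^*/e^{2\pi\Z}$ be the torus with coordinates $(s,\theta)\in(\R/2\pi\Z)^2$. On $T$ we use
\[
d(y,y')^2:=|e^{is}-e^{is'}|^2+|e^{i\theta}-e^{i\theta'}|^2,\qquad d:=d(y,1),\qquad x:=(\sin s,\sin\theta).
\]
Near $y=1$ one has $x=y-1+O(d^2)$, and $|x|^2=d^2+O(d^4)$ everywhere.

Let $\HH$ be the space of smooth $f:\C^*\to\R$ with $f(e^{2\pi}y)=e^{2\pi}f(y)$. For $f\in\HH$ both $f/r$ and $\nabla f$ are functions on $T$. Let $\HH_n$, $n\ge3$, consist of those $f$ for which $f/r$ is a trigonometric polynomial of degree at most $n$ in each variable. Set $V:=\HH_n^*$, write $w[f]$ for the pairing, and define
\[
U:\C\to V,\qquad U(y)[f]:=f(y),\qquad U(0):=0.
\]
The coordinate functions belong to $\HH_n$ and give a linear map $\pr:V\to\R^2$ with $\pr\circ U=\mathrm{id}$. So $U$ parametrizes a Lipschitz graph. Let $\PP$ be the affine space of linear maps $P:\R^2\to V$ with $\pr\circ P=\mathrm{id}$, and set
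\[
P_y:=DU(y)\in\PP,\qquad K:=\{P_y\mid y\in T\}.
\]
For a $2$-form $\omega$ on $V$ and a linear map $P:\R^2\to V$ put $\omega(P):=\omega(Pe_0,Pe_0^\perp)$.

For $c\in\C^*$ let $R_c:V\to V$ be dual to $f\mapsto f(c\,\cdot)/|c|$, so that $R_cU(y)=U(cy)/|c|$. This is an action of $T$. It induces the action $P\mapsto R_c\circ P\circ(c/|c|)^{-1}$ on $\PP$, of which $K$ is an orbit. In particular $K$ is a compact submanifold. We fix an invariant Euclidean norm $|\cdot|$ on $V$ and use the Hilbert--Schmidt norm for linear maps.

A Minkowski norm $F_1$ on $\R^2$ defines the Finsler metric $F(y,v):=F_1(e^{-i\theta}v)$ on $\C^*$. The compact symmetric set
\[
S:=\{P_yv\mid F(y,v)=1\}
\]
spans $V$. We call the invariant norm $\|\cdot\|_0$ whose unit ball is the convex hull of $S$ the \textit{hull norm}, and we set $\Ja_0(P):=\Ja(\|P(\cdot)\|_0)$.

\begin{Pro}\label{pro:main}
There is a smooth family of Minkowski norms $F_1=F_1^\eps$ on $\R^2$, even in $\alpha$ and with $F_1^0\equiv1$, such that the following holds for every sufficiently large $n$ and all sufficiently small $\eps>0$.
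\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
\item\label{pro1} $\|P_yv\|_0=F(y,v)$, and $\cos2\alpha>0$ at every maximum point $\alpha$ of $F_1$.
\item\label{pro2} There is an invariant $2$-form $\omega$ on $V$ such that $\omega(P)\le\Ja_0(P)$ for every injective $P$, with equality exactly if $P\in K\circ GL_2^+(\R)$.
\item\label{pro3} For some $c>0$ one has $\Ja_0(P)-\omega(P)\ge c\dist(P,K)$ for all $P\in\PP$ near $K$.
\end{enumerate}
\end{Pro}

\subsection{Smoothing the hull norm}\label{sec:smooth}
In this subsection we assume Proposition~\ref{pro:main}, with $n$ large and $\eps$ small. Parametrize $S$ by
\[
p(y,\beta):=P_ye_\beta/F(y,e_\beta),\qquad (y,\beta)\in T\times S^1 .
\]
Call $\xi\in\HH_n$ \textit{strict at $\alpha$} if $p(y,\beta)[\xi]$ has maximum $1$, attained only at $(1,\alpha)$ and with nondegenerate Hessian. Let $\ell$ be the differential of $P\mapsto\omega(P)$ on $\PP$ at $P_1$.

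\begin{Lem}\label{lem:support}
There is a smooth family $\xi_\alpha=-\xi_{\alpha+\pi}$, with $\xi_\alpha$ strict at $\alpha$, such that
\[
\ell(Q)=\ell_\xi(Q):=\av_\alpha\big(\rho(\alpha)\,Qe_\alpha[\xi_\alpha]\big)\qquad\text{whenever }\pr\circ Q=0.
\]
If moreover $Qe_\alpha$ lies in the span of $p(1,\alpha)$ and the image of $Dp(1,\alpha)$ for every $\alpha$, then $Q\in T_{P_1}K$.
\end{Lem}
\begin{proof}
The function $p[\xi]$ has a critical point with value $1$ at $(1,\alpha)$ iff
\[
\nabla\xi(1)=\nabla_vF(1,e_\alpha),\qquad\nabla^2\xi(1)e_\alpha=\nabla_yF(1,e_\alpha).
\]
These four independent conditions define a smooth affine bundle over the parameters $(\alpha,\eps)$. The strict functions form an open subset of it with convex fibers.

The fibers are nonempty. By openness it suffices to check this for $\eps=0$. Choose a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ supported in $[0,\frac14)$ with $\chi(0)=1$, $\chi'(0)<0$ and $t|\chi'(t)|\le\frac14$. Extend $\xi(y):=\chi(|y-1|^2)\,(y-1)\cdot e_\alpha$ to an element of $\HH$. Then $|\nabla\xi|\le\max\{\chi,\frac12\}\le1-cd^2$ and $\nabla\xi=e_\alpha+O(d^2)$. Hence $\xi$ is strict, and so is any sufficiently good $C^3$-approximation in $\HH_n$ with the same $2$-jet at $1$.

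By a partition of unity, the convex set $\Xi$ of smooth strict families is nonempty. Segments in $\Xi$ extend beyond their endpoints, so the convex set $\{\ell_\xi\mid\xi\in\Xi\}$ is relatively open. Given $Q$, let $D(\alpha)$ be the right derivative of $\|(P_1+tQ)e_\alpha\|_0$ at $t=0$. It is the maximum of $Qe_\alpha[\xi]$ over the functionals $\xi$ supporting $\|\cdot\|_0$ at $p(1,\alpha)$, and it is upper semicontinuous in $\alpha$. By Lemma~\ref{lem:jac}.\ref{jac1} and Proposition~\ref{pro:main}.\ref{pro3},
\begin{equation}\label{eq:tangent}
\av(\rho D)\le\ell(Q)\quad\Longrightarrow\quad Q\in T_{P_1}K .
\end{equation}
A nontrivial convex combination of a supporting functional and a strict one is strict, and therefore extends to a local strict family. Patching such families gives $\av(\rho D)=\sup_{\xi\in\Xi}\ell_\xi(Q)$.

Suppose that $\ell\ne\ell_\xi$ for all $\xi\in\Xi$. Separating $\ell$ from a relatively open convex set, we find $Q$ with $\ell_\xi(Q)<\ell(Q)$ for all $\xi\in\Xi$. By \eqref{eq:tangent}, $Q=\partial_aP_y|_{y=1}$ for some $a\in\R^2$. But $\omega(P_y)=\Ja(F(y,\cdot))=J$ for all $y$. So $\ell(Q)=0$ and $\ell_\xi(Q)=\av(\rho\,a\cdot\nabla_yF(1,e_\alpha))=0$, a contradiction.

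Thus $\ell=\ell_\xi$ for some $\xi\in\Xi$, and we may replace $\xi_\alpha$ by $\frac12(\xi_\alpha-\xi_{\alpha+\pi})$. Under the hypothesis of the last claim, all supporting functionals agree on $Qe_\alpha$. Then $\av(\rho D)=\ell(Q)$, and \eqref{eq:tangent} applies.
\end{proof}

The next construction is a quantitative variant of the extension of a strictly convex submanifold to an ovaloid, compare \cite{Gho01}.

\begin{Lem}\label{lem:norm}
There is a Minkowski norm $\|\cdot\|$ on $V$ with $\|P_yv\|=F(y,v)$ such that $\omega(P)\le\Ja(\|P(\cdot)\|)$ for every injective $P$, with equality exactly if $P\in K\circ GL_2^+(\R)$.
\end{Lem}
\begin{proof}
Transport the family of Lemma~\ref{lem:support} by the action of $T$. This gives a functional $\xi_p$ for every $p=p(y,\beta)$, depending smoothly on $(y,\beta)$. By strictness, $(p-p')[\xi_p-\xi_{p'}]$ is at least a constant times the squared distance of the parameters. Hence $S$ is an embedded submanifold, and
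\[
p'[\xi_p]\le1-c|p-p'|^2\qquad\text{for all }p,p'\in S.
\]
Let $\Pi_p$ be the orthogonal projection with kernel $\R p+T_pS$. For $a,\tau\in(0,\frac12)$ and $w\in V$ write $t:=w[\xi_p]$ and define
\[
N_p(w):=t+a\Big(\sqrt{t^2+|w-tp|^2}-t\Big)+a\Big(\sqrt{\tau^2t^2+|\Pi_pw|^2}-\tau t\Big).
\]
For $w=p'\in S$ both brackets are $O(|p-p'|^2)$ uniformly in $\tau$, because $|\Pi_pp'|=O(|p-p'|^2)$. Fix $a$, independently of $\tau$, so small that $N_p(p')\le1-\frac c2|p-p'|^2$. We may assume $|\cdot|\le\|\cdot\|_0$. Set
\[
\|w\|_1:=\max\Big\{\max_{p\in S}N_p(w),\ (1-2\tau)\|w\|_0+\tau|w|\Big\}.
\]
This is an invariant norm, it equals $1$ on $S$, and $\|\cdot\|_1-c'|\cdot|$ is convex for some $c'>0$. For $w$ near $S$ the first entry is the larger one, and $p\mapsto N_p(w)$ has a unique, nondegenerate maximum. So $\|\cdot\|_1$ is smooth near $S$.

We check the calibration inequality for $\|\cdot\|_1$. Near $K$ we may assume by invariance that $P=P_1+Q$ with $Q\perp T_{P_1}K$. Put $\tilde N(\alpha):=Pe_\alpha[\xi_\alpha]=F_1(\alpha)+Qe_\alpha[\xi_\alpha]$. With $p=p(1,\alpha)$,
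\[
\|Pe_\alpha\|_1\ge N_p(Pe_\alpha)\ge\tilde N(\alpha)+a\,\frac{|\Pi_pQe_\alpha|^2}{4\tau+|Q|}.
\]
Lemma~\ref{lem:support} gives $L(\tilde N)=\ell(Q)$ and $\av|\Pi_pQe_\alpha|^2\ge c|Q|^2$. By Lemma~\ref{lem:jac}.\ref{jac2},
\[
\Ja(\|P(\cdot)\|_1)-\omega(P)\ge\Big(\frac{c}{4\tau+|Q|}-C\Big)|Q|^2
\]
with $c,C$ independent of $\tau$. This is positive for $0<|Q|\le\tau_0$ and $\tau\le\tau_0$, if $\tau_0$ is small. On the remaining oriented planes $\omega/\Ja_0$ is bounded away from $1$ by compactness. Since $\|\cdot\|_1\ge(1-2\tau)\|\cdot\|_0$, the strict inequality holds there too once $\tau$ is small.

Finally let $\|w\|_2:=\int\|Bw\|_1\varphi(B)\dd B$, where $\varphi$ is a smooth probability density on $\mathrm{End}(V)$ with mean $\mathrm{id}$ and small support. This is a Minkowski norm, and $\|\cdot\|_2\ge\|\cdot\|_1$ by Jensen's inequality. Take an even $0$-homogeneous cutoff $\chi$ which equals $1$ near $S$ and is supported where $\|\cdot\|_1$ is smooth. On its support $\|\cdot\|_2$ tends to $\|\cdot\|_1$ locally in $C^2$ as the support of $\varphi$ shrinks. So eventually $\|\cdot\|:=\chi\|\cdot\|_1+(1-\chi)\|\cdot\|_2$ is a Minkowski norm. It dominates $\|\cdot\|_1$ and equals $1$ on $S$.
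\end{proof}

\section{Calibrating the surface}\label{sec:cal}
\subsection{The metric}\label{sec:metric}
We first choose the profile of the perturbation.

\begin{Lem}\label{lem:hardy}
There is an even real Schwartz function $q_*$ whose Fourier transform has compact support in $\R\setminus\{0\}$, such that $\zeta_*:=q_*''$ satisfies
\[
\int t^4\zeta_*'(t)^2\dd t<3\int t^2\zeta_*(t)^2\dd t.
\]
\end{Lem}
\begin{proof}
Write the derivative of the Fourier transform of $\zeta_*$ on $(0,\infty)$ as $w(t)=t^{-1/2}v(\log t)$. By Plancherel's theorem the two integrals are, up to a common factor,
\[
\int_0^\infty(tw'+2w)^2=\int_\R\big(v'^2+\tfrac94v^2\big)\qquad\text{and}\qquad\int_0^\infty w^2=\int_\R v^2.
\]
So we need $v\in C_c^\infty(\R)$ with $\int v'^2<\frac34\int v^2$ and $\int e^{t/2}v(t)\dd t=0$. A suitable linear combination of two disjoint translates of a slowly varying bump has both properties.
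\end{proof}

For a large parameter $k$ define functions of $\alpha\in S^1$ by
\begin{gather*}
q:=\sum_{j\in\Z}(-1)^jq_*\big(k(\alpha-\pi j)\big),\qquad \zeta:=q+q'',\qquad\phi:=q\cos\alpha-q'\sin\alpha,\\
\kappa:=\zeta'\sin^2\alpha,\qquad\mu:=\zeta'\sin\alpha\cos\alpha .
\end{gather*}
By Poisson summation these are trigonometric polynomials all of whose frequencies are comparable to $k$. The function $q$ is even and $\pi$-antiperiodic, and $\phi'=-\zeta\sin\alpha$. The substitution $t=k\alpha$ shows that $\|\mu\|_\infty\le Ck^2$ and
\[
\av\phi'^2=\frac k\pi\Big(\int t^2\zeta_*^2+o(1)\Big),\qquad\av\kappa^2=\frac k\pi\Big(\int t^4\zeta_*'^2+o(1)\Big).
\]
Hence there is $\sigma\in(0,\frac14)$ such that for all large $k$
\begin{equation}\label{eq:gain}
3\av\phi'^2-(1-3\sigma)^{-1}\av\kappa^2\ge4\sigma k.
\end{equation}
Moreover $\phi(\alpha)=\phi_*(k\alpha)+o(1)$ uniformly on $[-\frac\pi2,\frac\pi2]$, where $\phi_*:=q_*-tq_*'$ is a nonzero Schwartz function with integral zero. So for large $k$ we have $\cos2\alpha>0$ at all maximum points of $\phi$.

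Now set
\[
h_\alpha(y):=r\,q(\alpha-\theta),\qquad f_\alpha(y):=y\cdot e_\alpha+\eps h_\alpha(y),\qquad F(y,v):=\max_\beta\partial_vf_\beta(y).
\]
A direct computation gives
\begin{equation}\label{eq:h}
\partial_{e_\alpha}h_\alpha=\phi(\alpha-\theta),\qquad\partial_{e_\alpha^\perp}h_\alpha=\nu(\alpha-\theta),\qquad \phi''-\nu'=-\zeta'\sin\alpha,
\end{equation}
where $\nu:=-q\sin\alpha-q'\cos\alpha$. For small $\eps$, the curve $\beta\mapsto\nabla f_\beta(y)$ is centrally symmetric and convex with positive curvature. Therefore $F$ is of the form considered in \ref{sec:surface}, with $F_1$ even in $\alpha$ and smooth in $\eps$. By \eqref{eq:h} and \eqref{eq:rho},
\begin{equation}\label{eq:expand}
F_1=1+\eps\phi+\eps^2\tilde\phi+O(\eps^3),\qquad\rho=2+\eps\rho_1+O(\eps^2)
\end{equation}
in $C^\infty$ for some $\tilde\phi$. Here $\rho_1=-6\phi$ for $\Ja^b$ and $\rho_1=2(\phi+\phi'')$ for $\Ja^{ht}$. In both cases
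\begin{equation}\label{eq:A}
A:=\tfrac12\av(\rho_1\phi'')\ge3\av\phi'^2 .
\end{equation}
For large $n$ the functions $f_\beta$ lie in $\HH_n$, and they are at most $1$ on $S$. This proves Proposition~\ref{pro:main}.\ref{pro1}.

\subsection{Forms and test families}
Let $\gamma$ be a trigonometric polynomial on $T$ with $\gamma(-s,-\theta)=\gamma(s,\theta)$. The antisymmetric kernel $b(y,y'):=(y\wedge y')\gamma(y'/y)$ defines an invariant $2$-form $\omega_\gamma(w,w'):=(w\otimes w')[b]$. For a signed measure $\pi$ on $T$ one has
\begin{equation}\label{eq:W}
\omega_\gamma\Big(\int P_y\dd\pi\Big)=\iint W_\gamma(y'/y)\dd\pi\dd\pi,\qquad W_\gamma:=\gamma-\tfrac12\sin^2\theta\,(\gamma_{ss}+\gamma_{\theta\theta}).
\end{equation}
Indeed, the integrand is $\frac12(\partial_1\partial_2'-\partial_2\partial_1')b$. In the product rule the first order terms are $\frac12\gamma_s$ and $-\frac12\gamma_s$. The second order term follows from $y\wedge y'=rr'\sin(\theta'-\theta)$ and
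\[
(\partial_1\partial_2'-\partial_2\partial_1')\gamma(y'/y)=-\frac{\sin(\theta'-\theta)}{rr'}(\gamma_{ss}+\gamma_{\theta\theta})(y'/y).
\]
Let $\omega_0,\omega_1,\omega_2$ be the forms given by
\[
\gamma_0:=1,\qquad\gamma_1:=(1-\cos\theta)+\tfrac1{20}(1-\cos s)^2,\qquad\gamma_2:=1-\cos s.
\]
Then $\omega_0(P)=\det(\pr\circ P)$. Put $a:=1-\cos\theta$ and $b:=1-\cos s$. Since $\sin^2\theta\le2a$ and $(b^2)_{ss}\le6b$,
\begin{equation}\label{eq:W12}
W_{\gamma_1}\ge\tfrac12a^2(2+\cos\theta)+\tfrac1{20}(b^2-6ab)\ge cd^4,\qquad W_{\gamma_2}=b-a+O(d^4).
\end{equation}
In particular $\omega_1$ and $\omega_2$ vanish on $K$. The three forms only involve the space $\GG\subset\HH_3$ spanned by the real and imaginary parts of $re^{2i\theta}$ and $re^{i(js+\theta)}$, $|j|\le2$.

A \textit{test family} is a smooth family $g=(g_\alpha)_{\alpha\in S^1}$ in $\HH$ with $\nabla g_\alpha(1)=0$ for all $\alpha$. It is of \textit{finite type} if it takes values in some $\HH_n$. We write
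\[
Xg:=\partial_{e_\alpha}g_\alpha,\qquad\overline g:=\av_\alpha(g_\alpha e_\alpha)\in\HH^2.
\]
The proof of the following lemma is postponed to \ref{sec:tech}.

\begin{Lem}\label{lem:tech}
In each of the following cases there is a test family $g$ of finite type with the stated properties.
\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
\item\label{tech1} Given a smooth $f$ on $S^1\times T$ with $f(\alpha,1)=0$ and $\av_\alpha f=0$:
\[
\overline g=0,\qquad Xg=f+O(d^4).
\]
\item\label{tech2} Given $u\in\GG$ with $\nabla u(1)=0$, $a\in\R^2$ and $\delta>0$:
\[
\overline g=ua,\qquad|Xg-\partial_au|\le\delta d^4.
\]
\item\label{tech3} Given a large $k$, with $C$ independent of $k$:
\[
\overline g=0,\qquad|Xg|\le Ck^{1/4}d^4,\qquad\partial_{e_\alpha^\perp}g_\alpha=\mu(\alpha)\,x\cdot e_\alpha^\perp+O_k(d^2).
\]
\end{enumerate}
\end{Lem}

\subsection{Planes as measures}
Let $P\in\PP$ and $N(\alpha):=\|Pe_\alpha\|_0$. By the definition of the hull norm and measurable selection, there are positive measures $\pi_\alpha$ on pairs $(y,v)$, with $y\in T$ and $|v|=1$, such that
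\begin{equation}\label{eq:rep}
Pe_\alpha=\int P_yv\dd\pi_\alpha,\qquad N(\alpha)=\int F(y,v)\dd\pi_\alpha .
\end{equation}
Write $v=e_{\alpha+\eta}$ with $|\eta|\le\pi$. For a function $f$ of $(\alpha,y,v)$ set $\la f\ra:=\av_\alpha\int f\dd\pi_\alpha$, and put
\begin{gather*}
E_\alpha:=\int|v-e_\alpha|^2\dd\pi_\alpha,\qquad m_{2,\alpha}:=\int d^2\dd\pi_\alpha,\\
E:=\av E_\alpha,\qquad m_2:=\la d^2\ra,\qquad m_4:=\la d^4\ra .
\end{gather*}
Applying $\pr$ to \eqref{eq:rep} gives $\int\cos\eta\dd\pi_\alpha=1$ and $\int\sin\eta\dd\pi_\alpha=0$. So $\pi_\alpha$ has mass $1+\frac12E_\alpha$. In this subsection we assume that all these masses are at most $2$.

Let $\overline\pi$ be the marginal of $\av_\alpha\pi_\alpha$ on $T$. After applying an element of $T$ to $P$, we assume that $y'\mapsto\int d(y,y')^2\dd\overline\pi(y)$ is minimal at $y'=1$. Then $m_2\le\iint d(y,y')^2\dd\overline\pi\dd\overline\pi$. Criticality at $1$, the triangle inequality and H\"older's inequality give
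\begin{equation}\label{eq:center}
\la x\ra=0,\qquad cm_4\le\iint d(y,y')^4\dd\overline\pi\dd\overline\pi\le Cm_4 .
\end{equation}
The measures $\pi_\alpha$ are tied together by the linearity of $P$. For a test family $g$ in $\HH_n$ it yields
\begin{equation}\label{eq:test}
Pe_0[\overline g_1]+Pe_0^\perp[\overline g_2]=\la\partial_vg_\alpha\ra=\la Xg\ra+O\big(\sqrt{m_2E}\big).
\end{equation}
The implied constant only depends on $\sup|\nabla g_\alpha|/d$.

\begin{Lem}\label{lem:moments}
Let $n$ be sufficiently large, in the first claim depending on $f$.
\begin{enumerate}[label={\arabic*.},ref={\arabic*}]
\item\label{mom1} If $f$ is smooth on $S^1\times T$ and $f(\alpha,1)=0$, then
\[
\la f\ra=\la\av_\alpha f\ra+O_f\big(m_4+\sqrt{m_2E}\big).
\]
\item\label{mom2} $|P-P_1|\le C_n(m_2+E)$ and $|\int x\dd\pi_\alpha|\le C_n(m_2+E+m_{2,\alpha}+E_\alpha)$.
\item\label{mom3} With absolute constants,
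\begin{align*}
\omega_1(P)&\ge cm_4-C\big(\sqrt{m_2E}+E\big),\\
\omega_2(P)&=\la\sin^2s-\sin^2\theta\ra+O\big(m_4+\sqrt{m_2E}+E\big).
\end{align*}
\end{enumerate}
\end{Lem}
\begin{proof}
\textit{1.} Apply Lemma~\ref{lem:tech}.\ref{tech1} to $f-\av_\alpha f$ and use \eqref{eq:test}.

\textit{2.} The maps $P$ and $P_1$ agree on linear functions. So consider $f\in\HH_n$ with $\nabla f(1)=0$. Then $P_1e_\alpha[f]=0$ and
\begin{equation}\label{eq:first}
Pe_\alpha[f]=\nabla^2f(1)e_\alpha\cdot\int x\dd\pi_\alpha+O_f(m_{2,\alpha}+E_\alpha).
\end{equation}
We have $Pa=2\av_\alpha((a\cdot e_\alpha)Pe_\alpha)$. By the first claim and \eqref{eq:center}, the vectors $\la x\ra$, $\la x\cos2\alpha\ra$ and $\la x\sin2\alpha\ra$ are $O(m_2+E)$. This gives the bound on $|P-P_1|$. The other bound follows from \eqref{eq:first}, since $\nabla^2f(1)e_\alpha$ can be prescribed with $f$ bounded uniformly in $\alpha$.

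\textit{3.} Set
\[
\overline P:=P_1+\int(P_y-P_1)\dd\overline\pi=\int P_y\dd\overline\pi-\tfrac12EP_1 .
\]
If $u\in\GG$ and $\nabla u(1)=0$, then $\overline Pa[u]=\la\partial_au\ra$. By Lemma~\ref{lem:tech}.\ref{tech2} and \eqref{eq:test}, the restrictions of $P$ and $\overline P$ to $\GG$ differ by at most $C\delta m_4+C_\delta\sqrt{m_2E}$. Both restrictions are bounded by an absolute constant. So \eqref{eq:W} gives, for $j=1,2$,
\[
\Big|\omega_j(P)-\iint W_{\gamma_j}(y'/y)\dd\overline\pi\dd\overline\pi\Big|\le C\delta m_4+C_\delta\sqrt{m_2E}+CE.
\]
For a small absolute $\delta$, the claim on $\omega_1$ follows from \eqref{eq:W12} and \eqref{eq:center}. For $\omega_2$ use in addition that $\la\sin s\ra=0$, whence
\[
\iint\big(1-\cos(s'-s)\big)\dd\overline\pi\dd\overline\pi=\la1-\cos s\ra\la1+\cos s\ra=\la\sin^2s\ra+O(m_4+E).
\]
The same holds for $\theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:main}}
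It remains to prove claims \ref{pro2} and \ref{pro3}. The parameters are chosen in the order $k$, $n$, $\eps$. We use finitely many test families, none of which depends on $\eps$, and we take $n$ so large that they all lie in $\HH_n$. In this subsection $c,C$ are absolute constants, whereas $O(\cdot)$ may depend on $k$ and $n$. The symbol $o(\cdot)$ refers to $\eps\to0$ and is uniform in $P$.

Set
\[
a_1:=-\frac{\av(\kappa^2\cos^2\alpha)}{1-3\sigma},\qquad a_2:=A-\frac{\av(\kappa^2\sin^2\alpha)}{1-3\sigma}.
\]
By \eqref{eq:gain} and \eqref{eq:A}, $a_1+a_2\ge4\sigma k$. Define the invariant forms
\[
\hat\omega:=J\omega_0-\eps k^{1/3}\omega_1+\eps^2\,\frac{a_1-a_2}{2}\,\omega_2,\qquad\omega_*:=\av_\alpha\big(f_\alpha\wedge\partial_\alpha f_\alpha\big),
\]
where the $f_\alpha$ are regarded as linear forms on $V$. The form $\omega_*$ is the one used by Burago and Ivanov for the Holmes--Thompson area, see \cite{BI02,Iva11}. We take
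\[
\omega:=\hat\omega\quad\text{if }\Ja=\Ja^b,\qquad\omega:=\tfrac12(\hat\omega+\omega_*)\quad\text{if }\Ja=\Ja^{ht}.
\]
In both cases $\omega=\omega_0+O(\eps)$ and $\omega(P_y)=J=\Ja_0(P_y)$.

\textit{Step 1: Reduction to almost Euclidean planes.} It suffices to consider injective $P$ with $\omega(P)\ge(1-\eps)\Ja_0(P)$; these include a neighborhood of $K$. Then $\omega_0(P)\ge(1-O(\eps))\Ja_0(P)>0$, and we may reparametrize $P$ so that $P\in\PP$. Now $N\ge1-O(\eps)$ and $\Ja(N)\le1+O(\eps)$. Nested convex bodies of equal area coincide, so $\|N-1\|_\infty=o(1)$. By \eqref{eq:rep} also $\sup_\alpha E_\alpha=o(1)$. Thus, after applying an element of $T$, we are in the setting of Lemma~\ref{lem:moments}. Put
\[
Z:=E+\eps^2m_2+\eps m_4 .
\]
Each of $\eps E$, $\eps^3m_2$, $\eps^2m_4$, $\eps^2\sqrt{m_2E}$ and $\eps\sqrt{m_4E}$ is $o(Z)$.

For a smooth function $\varphi$ on $S^1$ let
\[
R[\varphi]:=\varphi(\alpha+\eta-\theta)-\varphi(\alpha)\cos\eta-\varphi'(\alpha)\sin\eta .
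\]
By \eqref{eq:rep} and Taylor's formula,
\begin{gather}
N(\alpha)-F_1(\alpha)=\tfrac12E_\alpha+\int R[F_1-1]\dd\pi_\alpha,\label{eq:NF}\\
R[\varphi]=\big(\varphi(\alpha-\theta)-\varphi(\alpha)\big)\cos\eta+\big(\varphi'(\alpha-\theta)-\varphi'(\alpha)\big)\sin\eta+O(\eta^2).\label{eq:R}
\end{gather}
In particular $R[\varphi]=-\varphi'(\alpha)\sin\theta+O(d^2+\eta^2)$. So Lemma~\ref{lem:moments}.\ref{mom2} gives
\begin{equation}\label{eq:Rbound}
\int R[\varphi]\dd\pi_\alpha=O\big(\|\varphi\|_{C^3}(m_2+E+m_{2,\alpha}+E_\alpha)\big).
\end{equation}
Since $m_2^2\le\av m_{2,\alpha}^2\le2m_4$, it follows that
\begin{equation}\label{eq:small}
\av|N-F_1|=O(E+\eps m_2),\qquad\av(N-F_1)^2=o(Z).
\end{equation}

\textit{Step 2: The first variation.} By \eqref{eq:expand}, \eqref{eq:NF} and \eqref{eq:Rbound},
\begin{equation}\label{eq:L}
L(N)=E+2\eps\la R[\phi]\ra+\eps^2\big\la\rho_1R[\phi]+2R[\tilde\phi]\big\ra+o(Z).
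\end{equation}
In the term of order $\eps^2$ we may replace $R[\varphi]$ by $\varphi(\alpha-\theta)-\varphi(\alpha)$, by \eqref{eq:R}. By Lemma~\ref{lem:moments}.\ref{mom1} we may then average the integrand over $\alpha$. The contribution of $\tilde\phi$ averages to zero. As $\rho_1$ and $\phi$ are even,
\[
\av_\alpha\big(\rho_1(\alpha)(\phi(\alpha-\theta)-\phi(\alpha))\big)=A\sin^2\theta+O(d^4).
\]
So this term of \eqref{eq:L} equals $\eps^2A\la\sin^2\theta\ra+o(Z)$.

For the term of order $\eps$ consider the test family $g^0_\alpha:=h_\alpha-\nabla h_\alpha(1)\cdot y$. It satisfies $\overline{g^0}=0$, because $q$ has no frequency $\pm1$. By \eqref{eq:h} and \eqref{eq:R},
\[
R[\phi]=\partial_vg^0_\alpha+\zeta'(\alpha)\sin\alpha\sin\theta\sin\eta+O(d^2|\eta|+\eta^2).
\]
Furthermore $\zeta'\sin\alpha\sin\theta=\kappa\,x\cdot e_\alpha+\mu\,x\cdot e_\alpha^\perp$. With $g$ from Lemma~\ref{lem:tech}.\ref{tech3} we get
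\[
R[\phi]=\partial_v(g_\alpha^0+g_\alpha)-Xg\cos\eta+\kappa\,(x\cdot e_\alpha)\sin\eta+O(d^2|\eta|+\eta^2).
\]
The first summand has $\la\cdot\ra$-mean zero by \eqref{eq:test}. Young's inequality now yields
\[
2\eps\la R[\phi]\ra\ge-(1-3\sigma)E-\frac{\eps^2}{1-3\sigma}\big\la\kappa^2(x\cdot e_\alpha)^2\big\ra-Ck^{1/4}\eps m_4-o(Z).
\]
We apply Lemma~\ref{lem:moments}.\ref{mom1} to $\kappa^2(x\cdot e_\alpha)^2$. The mixed term averages to zero since $\kappa^2$ is even. Altogether
\[
L(N)\ge3\sigma E+\eps^2\la a_1\sin^2s+a_2\sin^2\theta\ra-Ck^{1/4}\eps m_4-o(Z).
\]
We add the estimates of Lemma~\ref{lem:moments}.\ref{mom3}. The form $\omega_2$ replaces both $a_1$ and $a_2$ by their mean, so
\begin{align*}
J+L(N)-\hat\omega(P)\ge{}&3\sigma E+2\sigma k\eps^2m_2+\big(ck^{1/3}-Ck^{1/4}\big)\eps m_4\\
&-Ck^{1/3}\eps\sqrt{m_2E}-o(Z).
\end{align*}
Here $Ck^{1/3}\eps\sqrt{m_2E}\le\sigma E+\frac{C^2}{4\sigma}k^{2/3}\eps^2m_2$. For $k$ sufficiently large we conclude that
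\begin{equation}\label{eq:linear}
J+L(N)-\hat\omega(P)\ge2\sigma Z-o(Z).
\end{equation}

\textit{Step 3: The nonlinear terms.} If $\Ja=\Ja^b$, then $\Ja(N)=J+L(N)+o(Z)$ by \eqref{eq:taylor} and \eqref{eq:small}.

If $\Ja=\Ja^{ht}$, let $\tilde N(\alpha):=\max_\beta Pe_\alpha[f_\beta]\le N(\alpha)$. This is the support function of the convex curve $\beta\mapsto P(\cdot)[f_\beta]$. Hence $\Ja(\tilde N)=\omega_*(P)$, and
\[
\|\tilde N-F_1\|_{C^2}=O(\eps|P-P_1|)=O\big(\eps(m_2+E)\big).
\]
By bilinearity,
\begin{align*}
\Ja(N)\ge M(N,\tilde N)={}&\tfrac12\big(J+L(N)\big)+\tfrac12\omega_*(P)\\
&+M(N-F_1,\tilde N-F_1)-\tfrac12M(\tilde N-F_1,\tilde N-F_1).
\end{align*}
After an integration by parts, \eqref{eq:small} shows that the last two terms are $o(Z)$.

In both cases \eqref{eq:linear} and Lemma~\ref{lem:moments}.\ref{mom2} give, for small $\eps$,
\[
\Ja_0(P)-\omega(P)\ge\frac\sigma2Z\ge\frac{\sigma\eps^2}{2C_n}\dist(P,K).
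\]
This proves Proposition~\ref{pro:main}.\qed

\subsection{A technical lemma}\label{sec:tech}
\begin{proof}[Proof of Lemma~\ref{lem:tech}]
We need not pay attention to finite type. Indeed, truncate the Fourier series of $f/r$ and restore the $4$-jet of $f$ at $1$ by an element of a fixed $\HH_{n_0}$, chosen linearly in the jet. This defines linear projections $\HH\to\HH_n$. Applied to a test family they change $\nabla g_\alpha$ by $o(1)d^4$ as $n\to\infty$, uniformly in $\alpha$. They preserve $\overline g$ if $\overline g\in\HH_n^2$.

Put $t_\alpha:=(y-1)\cdot e_\alpha^\perp$. Functions of $\alpha$ and $t_\alpha$ are annihilated by $X$. Powers of linear forms span the homogeneous polynomials. So every homogeneous polynomial of degree $j$ in $y-1$ can be written as
\begin{equation}\label{eq:ridge}
\av_\alpha\big(c(\alpha)t_\alpha^j\big),
\end{equation}
with a trigonometric polynomial $c$ that depends linearly on it. Fix a cutoff $\chi$ supported in $\{|y-1|<\frac12\}$ and equal to $1$ near $1$. Products with $\chi$ are extended to elements of $\HH$ by the scaling relation. Fix also an even $\chi_1\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.

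\textit{1.} Integrate the cubic Taylor polynomial of $f(\alpha,\cdot)$ in the direction $e_\alpha$, starting from the line $(y-1)\cdot e_\alpha=0$. This gives polynomials $\tilde g_\alpha$ vanishing to second order at $1$, with $X\tilde g=f+O(d^4)$. Since $\av_\alpha f=0$, the polynomial field $\av(\tilde g_\alpha e_\alpha)$ is divergence free. So it equals $(\partial_2B,-\partial_1B)$ for a polynomial $B$ vanishing to third order at $1$. By \eqref{eq:ridge}, $B=\av B_\alpha(t_\alpha)$ with polynomials $B_\alpha$ vanishing to third order at $0$. Then $(\partial_2B,-\partial_1B)=\av(B_\alpha'(t_\alpha)e_\alpha)$, and $g_\alpha:=\chi\,(\tilde g_\alpha-B_\alpha'(t_\alpha))$ is as required.

\textit{2.} For a smooth family $(u_\beta)$ in $\HH$ define its \textit{defect} to be
\[
\sup_{y\in T\setminus\{1\}}d^{-4}\,\big\|\beta\mapsto\partial_{e_\beta}u_\beta(y)\big\|_{W^{1,2}(S^1)}.
\]
Every $u\in\HH$ is the mean of a family with defect at most $C\|u/r\|_{C^5(T)}$. To see this, represent the Taylor polynomial of degree $4$ by \eqref{eq:ridge} and multiply by $\chi$. The remainder has gradient $O(d^4)$ and may be added as a constant family.

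We claim that for $u\in\GG$ the defect can be made arbitrarily small. We may work with the complex generators of $\GG$. Put $t:=y\cdot e_\beta^\perp=r\sin(\theta-\beta)$. Each generator is a constant multiple of $\av_\beta(e^{il\beta}\Phi(t))$, where either $l=2$ and $\Phi(t)=|t|$, or $l=1$ and $\Phi(t)=t|t|^{ij}$. Here we use that
\[
\av\big(|\sin\beta|\cos2\beta\big)=-\frac2{3\pi}\qquad\text{and}\qquad\av|\sin\beta|^{2+ij}=\frac{\Gamma(\frac{3+ij}2)}{\sqrt\pi\,\Gamma(\frac{4+ij}2)}
\]
do not vanish. Choose a positive $\tilde r\in\HH$ which is constant near $1$, and for small $\tau>0$ consider the smooth family
\[
u_\beta^\tau:=e^{il\beta}\Phi(t)\Big(1-\chi_1\Big(\frac t{\tau\tilde r}\Big)\Big).
\]
Since $\partial_{e_\beta}t=0$,
\[
\partial_{e_\beta}u^\tau_\beta=e^{il\beta}\,\frac{\Phi(t)}{\tilde r}\,\frac t{\tau\tilde r}\,\chi_1'\Big(\frac t{\tau\tilde r}\Big)\,\partial_{e_\beta}\tilde r .
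\]
This vanishes near $y=1$. As a function of $\beta$ it is $O(\tau)$, has derivative $O(1)$, and is supported on a set of measure $O(\tau)$. So the defect of $u^\tau$ is $O(\sqrt\tau)$. The discarded part $\av_\beta(e^{il\beta}\Phi(t)\chi_1(t/\tau\tilde r))$ is an integral over two short arcs, on each of which we substitute $t=\tau\tilde rz$. It becomes $\tau\Phi(\tau)\int\Phi(z)\chi_1(z)\Psi(y,\tau z)\dd z$ with a smooth $\Psi$ independent of $\tau$. So it is $O(\tau^2)$ in $C^5$, and the preceding paragraph proves the claim.

Now let $u=\av u_\beta$ with small defect. As $\partial_{e_\beta}u_\beta(1)=0$ and $\nabla u(1)=0$, we may subtract $\nabla u_\beta(1)\cdot y$ from $u_\beta$ without changing the mean or the defect. Define the test family
\[
g_\alpha:=(a\cdot e_\alpha)u_\alpha+\mathrm{p.v.}\av_\beta\frac{(a\cdot e_\beta^\perp)\,u_\beta}{\sin(\alpha-\beta)} .
\]
We have $e_\alpha=\cos(\alpha-\beta)e_\beta+\sin(\alpha-\beta)e_\beta^\perp$. This gives $\overline g=ua$ and, with $w_\beta:=\partial_{e_\beta}u_\beta$,
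\[
Xg-\partial_au=(a\cdot e_\alpha)w_\alpha-\av_\beta\big((a\cdot e_\beta)w_\beta\big)+\mathrm{p.v.}\av_\beta\big(\cot(\alpha-\beta)(a\cdot e_\beta^\perp)w_\beta\big).
\]
Convolution with $\cot$ is a bounded Fourier multiplier, and $W^{1,2}(S^1)\subset L^\infty(S^1)$. So the right-hand side is at most $C|a|d^4$ times the defect.

\textit{3.} Let $\delta:=k^{-7/8}$ and $u_\alpha:=\frac12\chi\,\mu(\alpha)\,t_\alpha^2\chi_1(t_\alpha/\delta)$. Only the derivative of $\chi$ contributes to $Xu$. Hence
\[
|Xu|\le Ck^2\delta^2d^4=Ck^{1/4}d^4 .
\]
The frequencies of $\mu$ are at least $ck$. For $|y-1|\le\delta$ the factor $t_\alpha^2\chi_1(t_\alpha/\delta)e_\alpha$ has frequencies at most $3$, so $\overline u$ vanishes there. In general the $j$-th derivatives in $\alpha$ of this factor and of its gradient are $O_j(\delta^{-j})$. By Parseval's identity $|\nabla\overline u|\le C_jk^2(k\delta)^{-j}$, which is $C\delta^4$ for $j=44$. Thus $|\nabla\overline u|\le Cd^4$ everywhere, and $g_\alpha:=u_\alpha-2\,\overline u\cdot e_\alpha$ is as required.
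\end{proof}

\section{The minimal disc}\label{sec:disc}
Equip $V$ with the norm of Lemma~\ref{lem:norm} and let $\Gamma:=U(S^1)$. We first show that the tangent planes and the boundary values determine the graph.

\begin{Lem}\label{lem:unique}
Let $w\in W^{1,2}(D^2,V)$ satisfy $w=U$ on $S^1$ and $Dw\in K$ almost everywhere. Then $w=U$.
\end{Lem}
\begin{proof}
The map $w$ is Lipschitz. Write $Dw(z)=P_{y(z)}$ with $y(z)=(s(z),\theta(z))\in T$. We extend the pairing to complex valued functions. For $f(y)=y^2/|y|$ we have $\partial_z(w[f])=\frac32e^{i\theta(z)}$. Since $w[f]-f$ vanishes on $S^1$, one has $\int_{D^2}\overline z\,\partial_z(w[f]-f)=0$. That is,
\[
\int_{D^2}\overline z\,e^{i\theta(z)}=\int_{D^2}|z| .
\]
So $\theta(z)=\arg z$ almost everywhere.

Next take $f(y)=r^{1+i}e^{i\theta}$. Let $a(t)$ and $b(t)$ be the means of $w[f]e^{-i\arg z}$ and $e^{is(z)}$ over the circle $|z|=t$. The angular and radial derivatives of $w[f]$ give $a=tb$ and $a'=(1+i)b$ for almost every $t$. As $a(1)=1$, we get $b(t)=t^i$. A mean of unimodular numbers is unimodular only if they agree. Hence $e^{is(z)}=|z|^i$ almost everywhere, and $Dw=DU$.
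\end{proof}

\begin{Lem}\label{lem:john}
The ellipse of largest area in the unit ball of $F_1$ is $\{a^2v_1^2+b^2v_2^2\le1\}$ with $0<b<a$.
\end{Lem}
\begin{proof}
The ellipse has this form for some $a,b>0$, because it is unique and $F_1$ is even in $\alpha$. Let $R:=F_1(\alpha_0)$ be the maximum of $F_1$. The disc of radius $1/R$ lies in the unit ball and touches its boundary in the direction $\alpha_0$. So the unit ball lies in the strip $\{R|v\cdot e_{\alpha_0}|\le1\}$. Suppose $a\le b$. As $\cos2\alpha_0>0$,
\[
1\ge R^2\Big(\frac{\cos^2\alpha_0}{a^2}+\frac{\sin^2\alpha_0}{b^2}\Big)\ge\frac{R^2}2\Big(\frac1{a^2}+\frac1{b^2}\Big)\ge\frac{R^2}{ab}.
\]
Then the disc is the ellipse of largest area. By John's theorem its contact directions carry a probability measure for which $\cos2\alpha$ has mean zero. This contradicts Proposition~\ref{pro:main}.\ref{pro1}.
\end{proof}

We use two facts due to Lytchak and Wenger. First, an $\A$-minimal disc in a proper space with a quadratic isoperimetric inequality has $\sqrt2$-quasiconformal differentials almost everywhere, and it has a representative that is continuous on the closed disc; see \cite{LW17a} and \cite[Section~1.4]{LW17b}. Second, the Reshetnyak energy density $\max_\alpha N(\alpha)^2$ of a norm $N$ is at least its inscribed Riemannian Jacobian. Equality holds iff the ellipse of largest area in the unit ball of $N$ is round; see \cite[Section~3.2]{LW17b}.

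\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:graph}]
By Lemma~\ref{lem:norm} the form $\omega$ calibrates $\Sigma:=U(\R^2)$. Since $t^{-1}\Sigma=R_t\Sigma$ for $t>0$, the blow-ups of $\Sigma$ at $0$ are the surfaces $R_t\Sigma$. None of them is a cone, as $\Sigma$ is a graph and $U$ is not one-homogeneous.

By Stokes' theorem, every Sobolev disc $u$ spanning $\Gamma$ satisfies $\int u^*\omega=\pm\A(U|_{D^2})$. So $U|_{D^2}$ minimizes area. Let $u$ be an $\A$-minimal disc spanning $\Gamma$, which exists by \cite{LW17a,LW17b}. After a reflection we may assume that the sign is positive. By quasiconformality and the equality case of Lemma~\ref{lem:norm}, almost everywhere either $Du=0$ or $Du\in K\circ GL_2^+(\R)$. Therefore $\varphi:=\pr\circ u$ is quasiregular. It is continuous on the closed disc and maps $S^1$ to $S^1$ with degree one. By Stoilow factorization, see \cite{AIM09}, it is a quasiconformal homeomorphism of $D^2$. Now Lemma~\ref{lem:unique} applies to $u\circ\varphi^{-1}$ and gives $u=U\circ\varphi$.

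All quasiconformal reparametrizations $U\circ\varphi$ minimize $\A$ and have the same inscribed Riemannian area. Their Reshetnyak energy is at least this area. By Lemma~\ref{lem:john}, equality holds exactly if $\varphi$ is conformal with respect to the metric $a^2\mathrm{d}r^2+b^2r^2\mathrm{d}\theta^2$ on the target. The map $z\mapsto z|z|^{\lambda-1}$ with $\lambda:=b/a<1$ has this property, and any other such map differs from it by an automorphism of $D^2$. Thus, up to an automorphism,
\[
u(z)=U\big(z|z|^{\lambda-1}\big).
\]
This map is real analytic away from $0$. Since $\|U(y)\|$ is comparable to $|y|$, the norm $\|u(z)-u(0)\|$ is comparable to $|z|^\lambda$.
\end{proof}

\end{document}
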